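\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hyp}{Hypothesis}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\def\V{\mathcal{V}}
\def\eps{\varepsilon}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{McKean--Vlasov equations with memory whose kernel is an arbitrary finite measure: The one-dimensional case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} We study the one-dimensional McKean--Vlasov equation whose drift is the space-time convolution of the marginal densities with a kernel $K$. Talay and Toma\v{s}evi\'c proved its weak well-posedness for initial densities, under six conditions on $K$ and a constraint on the marginals. We allow $K$ to be any finite signed measure. This class is scaling critical, and we make no smallness assumption. For every initial law we construct a global strong solution whose densities are $O(t^{-1/2})$. If the initial law has at most two atoms, it is the only solution with integrable drift. If $K$ has no atom at zero delay outside the origin, uniqueness holds for every initial law. The number two is optimal: we give an initial law with three atoms and a kernel for which there is a continuum of solutions.

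\noindent\textbf{Classification:} 60H10, 60H30, 35Q84, 35K55.

\section{Introduction}

The parabolic--parabolic Keller--Segel system on the line reads
\begin{equation}\label{KS}
\partial_t\rho=\tfrac12\partial_x^2\rho-\chi\,\partial_x(\rho\,\partial_xc),\qquad
\partial_tc=\tfrac12\partial_x^2c-\lambda c+\rho .
\end{equation}
Talay and Toma\v{s}evi\'c \cite{TT} represent $\rho$ as the density of a process which solves
\begin{equation}\label{TTeq}
dX_t=b(t,X_t)\,dt+\Big\{\int_0^t(K_{t-s}*p_s)(X_t)\,ds\Big\}dt+dW_t,\qquad X_s\sim p_s(y)\,dy .
\end{equation}
Their main theorem treats a class of kernels defined by six conditions. In particular, each $K_t$ is bounded and continuous, and $\int_0^t\|K_{t-s}\|_{L^1}s^{-1/2}ds$ is bounded in $t$. For a bounded drift $b$ which is continuous in space, and an initial density, they obtain a weak solution. It is unique among those satisfying $\|p_t\|_\infty\le C/\sqrt t$. The associated particle system is studied in \cite{JTT}. The Keller--Segel kernel in higher dimensions is treated in \cite{To,TW} under smallness conditions.

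More singular kernels have been considered for equations without memory. The Dirac kernel gives the Burgers equation: see Sznitman \cite{Sz}, and \cite{BBS} for the PDE with measure data. Chaudru de Raynal, Jabir and Menozzi treat Besov kernels, for all initial laws in a subcritical range \cite{CJM1}, and beyond that range for short times and more regular initial laws \cite{CJM2}. R\"ockner, Zhang and Zhao \cite{RZZ} treat critical divergence-free kernels in dimension $d\ge2$. For general such kernels, they obtain uniqueness in a Krylov class when the atomic part of the initial law is small.

Here we replace $K_s(y)\,ds\,dy$ by an arbitrary finite signed measure $K(ds,dy)$. The scaling $p\mapsto Rp(R^2t,Rx)$ preserves the mass of $p$ and the total variation of $K$. Restricting to short times therefore gives no smallness when $K$ has atoms at zero delay, and the drift may be unbounded at positive times when $K$ has atoms at positive delays. To our knowledge, global existence in this class was not known, even for smooth initial data.

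Our main observation is that, at small scales, the atoms of $K$ couple translates of $p$ as if they were different species. These species are nonnegative and their total mass is at most one. Their \emph{sum} therefore obeys a scalar inequality of Burgers type, to which the Cole--Hopf exponential applies. This prevents concentration. For uniqueness, we show that two interacting species reduce to a scalar equation. Three species do not, and they produce our counterexample.

Several tools are borrowed. Deriving bounds from a rescaling and a Liouville theorem is a classical method, see \cite{PQS}. Our norm is of the Carleson or BMO type used in \cite{KT} and for parabolic systems and BSDEs with quadratic growth \cite{BF,XZ}. Lemma~\ref{lin} uses Moser's logarithmic substitution. Large atoms of the initial law are treated one at a time, as Gallagher and Gallay \cite{GG} do for the vorticity equation. The profiles in our counterexample are those of the ABC model \cite{CDE,ABC}. The idea of deducing non-uniqueness from several self-similar solutions appears in \cite{JS}.

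Section~2 contains the statements and Section~3 the linear estimates. The density bound is proved in Section~4, existence in Section~5 and uniqueness in Section~6. Section~7 gives the counterexample, and Section~8 returns to \eqref{KS}.

\paragraph{Notation.} We write $Q_T=(0,T)\times\R$, $\partial=\partial/\partial x$ and $L=\partial/\partial t-\frac12\partial^2$. A subscript $t$ denotes a time slice. The density of $W_t$ is $g_t$, so that $\|\partial g_t\|_1\le t^{-1/2}$. Functions on $Q_T$ are extended by $0$ for $t\le0$, and $t_+^{-1/2}=0$ for $t\le0$.

\section{Main results}

Fix $T>0$, a bounded Borel function $b$ on $Q_T$, a finite signed Borel measure $K$ on $[0,T]\times\R$ and a probability measure $\mu$ on $\R$. Set $\beta=\|b\|_\infty$ and let $m>0$ bound the total variation of $K$. For $p\in L^1(Q_T)$, the function
$$(K\star p)(t,x)=\int p(t-s,x-y)\,K(ds,dy)$$
is defined almost everywhere and belongs to $L^1(Q_T)$. We consider
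\begin{equation}\label{SDE}
dX_t=(b+K\star p)(t,X_t)\,dt+dW_t,\qquad X_t\sim p_t(y)\,dy,\qquad X_0\sim\mu .
\end{equation}

\begin{mydef}\label{def}
A weak solution is a pair $(X,W)$ on a filtered probability space such that:
\begin{enumerate}
\item $W$ is a Brownian motion, $X$ is continuous and adapted, and $X_0\sim\mu$;
\item $X_t$ has a density $p_t$ for almost every $t$;
\item $\E\int_0^T|b+K\star p|(t,X_t)\,dt<\infty$, and \eqref{SDE} holds almost surely.
\end{enumerate}
It is strong if $X$ is adapted to the completed filtration generated by $X_0$ and $W$.
\end{mydef}

No bound on the densities is imposed. Item 3 only asks that the flux in the Fokker--Planck equation be integrable.

We call two distinct atoms $z,z'$ of $\mu$ \emph{linked} if $K$ charges $(0,z-z')$ or $(0,z'-z)$.

\begin{hyp}[A]
Each atom of $\mu$ is linked to at most one other atom.
\end{hyp}

This holds for every $K$ if $\mu$ has at most two atoms, and in particular if $\mu$ has a density. It holds for every $\mu$ if $K(\{(0,y)\})=0$ for all $y\ne0$, and in particular if $K\in L^1(Q_T)$.

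\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] For all $K$, $b$ and $\mu$, Equation \eqref{SDE} has a strong solution on $[0,T]$ such that
\begin{equation}\label{bound}
\forall\,0<t\le T,\qquad\|p_t\|_\infty\le C/\sqrt t .
\end{equation}
The constant $C$ depends only on $T$, $\beta$ and the measure $|K|$.
\item[(ii)] Under Hypothesis (A), pathwise uniqueness and uniqueness in law hold among all weak solutions.
\end{enumerate}
\end{theorem}

\begin{remark}
The kernels of \cite{TT} are integrable, since $\int_0^T\|K_s\|_1ds\le\sqrt T\int_0^T\|K_{T-s}\|_1s^{-1/2}ds$. The solutions considered there have bounded drift. Thus Theorem~\ref{main} contains the main theorem of \cite{TT}. For Equation \eqref{TTeq}, it replaces the six conditions by $K\in L^1(Q_T)$ and gives strong solutions. It also removes the continuity of $b$, the initial density and the constraint on the marginals.
\end{remark}

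Hypothesis (A) cannot be dropped.

\begin{theorem}\label{nonuniq}
Let $b=0$ and $\mu=\frac13(\delta_0+\delta_1+\delta_2)$. There is $a>0$ such that, for
$$K(ds,dy)=a\,\delta_0(ds)\,(\delta_1-\delta_{-1}-\delta_2+\delta_{-2})(dy)$$
and every $T>0$, Equation \eqref{SDE} has a continuum of strong solutions with distinct marginals, all satisfying a bound \eqref{bound}.
\end{theorem}

We do not characterize the pairs $(K,\mu)$ which violate (A) and for which uniqueness still holds.

\begin{cor}\label{corKS}
Let $\chi\in\R$ and $\lambda\ge0$. Let $\rho_0$ be a probability measure and $c_0$ a Lipschitz function. There is exactly one narrowly continuous curve of probability measures, starting at $\rho_0$ and with densities $\rho_t$ for almost every $t$, such that, with
$$c_t=e^{-\lambda t}g_t*c_0+\int_0^te^{-\lambda s}g_s*\rho_{t-s}\,ds,$$
one has $\rho\,\partial c\in L^1(Q_T)$ and \eqref{KS} holds in the sense of distributions. It satisfies \eqref{bound}.
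\end{cor}

\section{Preliminary: Estimates on distribution functions}

A \emph{flow with drift $B$} is a narrowly continuous curve of probability measures, with densities $p_t$ for almost every $t$, such that $Bp\in L^1(Q_T)$ and $Lp=-\partial(Bp)$. By It\^o's formula, the marginals of a weak solution form a flow with drift $b+K\star p$. Conversely, by the superposition principle \cite[Thm.~2.5]{Tr}, every flow is the family of marginals of a weak solution to $dX_t=B(t,X_t)dt+dW_t$.

Let $F_t$ be the distribution function of the flow at time $t$. Testing the equation against solutions of the backward heat equation gives, for $s\le t$,
\begin{equation}\label{duh}
F_t=g_{t-s}*F_s-\int_s^tg_{t-\tau}*(B_\tau p_\tau)\,d\tau,\qquad
p_t=g_{t-s}*p_s-\int_s^t\partial g_{t-\tau}*(B_\tau p_\tau)\,d\tau .
\end{equation}
The second identity is the distributional derivative of the first.

\begin{lemma}\label{L2}
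Every flow satisfies $\|p\|_{L^2(Q_T)}^2\le2\sqrt T+4\|Bp\|_{L^1(Q_T)}$.
\end{lemma}

\begin{proof}
Let $J=Bp$, and denote convolution with $g_\eps$ by a superscript $\eps$. Then $(p^\eps)^2=-L((F^\eps)^2)-2F^\eps J^\eps$. Integrate against a cut-off function $\zeta(x/R)$ and let $R\to\infty$. This gives $\|p^\eps\|_2^2\le2\|F_T-F_0\|_1+2\|J\|_1$. By \eqref{duh}, $\|F_T-F_0\|_1\le\sqrt T+\|J\|_1$. Let $\eps\to0$.
\end{proof}

For $0<\delta\le T$, let $\V$ be the space of bounded functions $V$ on $[0,\delta]\times\R$ such that $\partial V\in(L^2+L^\infty)(Q_\delta)$, $LV\in(L^1+L^\infty)(Q_\delta)$ and, for every $t$,
\begin{equation}\label{duhV}
V_t=g_t*V_0+\int_0^tg_{t-s}*(LV)_s\,ds\quad\text{a.e.}
\end{equation}
By Lemma~\ref{L2}, the distribution function of a flow belongs to $\V$, and $LF=-Bp$. Mollification in space shows that $\V$ is stable under composition with smooth functions $\Phi$ and multiplication by functions $\zeta\in C_b^2(\R)$, with
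$$L\Phi(V)=\Phi'(V)LV-\tfrac12\Phi''(V)(\partial V)^2,\qquad L(\zeta V)=\zeta LV-\zeta'\partial V-\tfrac12\zeta''V .$$

For $\eps\ge0$ set
$$[\varphi]_\eps=\sup_{t\le\delta,\;x\in\R}\int_0^t(g_{t-s+\eps}*|\varphi_s|)(x)\,ds,\qquad N_\eps(\varphi)=[\varphi^2]_\eps^{1/2}.$$
The dependence on $\delta$ is left implicit, and we omit the index when $\eps=0$. The Cauchy--Schwarz and Minkowski inequalities give, for any flow $p$,
\begin{equation}\label{rules}
[\varphi\psi]_\eps\le N_\eps(\varphi)N_\eps(\psi),\qquad N_\eps(K\star\varphi)\le mN_\eps(\varphi),\qquad N_\eps(1)=\sqrt\delta,\qquad[p]_\eps\le\sqrt\delta .
\end{equation}
If $\eps>0$, then $N_\eps$ is finite on $L^2+L^\infty$. Moreover $N_\eps\le N\le\liminf_{\eps\to0}N_\eps$. A flow satisfying \eqref{bound} has $N(p)<\infty$, because $\|p_s\|_2^2\le C/\sqrt s$. Finally, writing \eqref{duhV} for $V^2$ and convolving with $g_\eps$, we get
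\begin{equation}\label{energy}
N_\eps(\partial V)^2\le\|V\|_\infty^2+2\|V\|_\infty[LV]_\eps,\qquad V\in\V .
\end{equation}

For a Borel set $Y\subset\R$ let $\nn V_Y=\|\1_YV\|_\infty+N(\1_Y\partial V)$, and let $\nn V=\nn V_\R$. These seminorms are submultiplicative. Composition with a smooth function is Lipschitz on their bounded sets.

\begin{lemma}\label{lin}
Let $f\in\V$ satisfy $Lf+D\,\partial f=G$, where $D\in L^2+L^\infty$ and $N(D)\le\Lambda$. Then
\begin{equation}\label{lin1}
\nn f\le C_\Lambda(\|f_0\|_\infty+[G]).
\end{equation}
If $\delta\le1$ and $Y'$ contains the $r$-neighbourhood of $Y$, then
\begin{equation}\label{lin2}
\nn f_Y\le C_\Lambda(\|\1_{Y'}f_0\|_\infty+[\1_{Y'}G])+C_{\Lambda,r}\sqrt\delta\,\nn f .
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=\|f\|_\infty$ and $\lambda>\|f_0\|_\infty+[G]$. We may assume that $\omega>0$ and that $\omega$ is the essential supremum of $f$. The function $v=-\log(\omega+\lambda-f)$ satisfies $v_0\le-\log\omega$ and
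$$Lv=\frac{G-D\,\partial f}{\omega+\lambda-f}-\frac{(\partial f)^2}{2(\omega+\lambda-f)^2}\le\frac{|G|}\lambda+\frac{D^2}2 .$$
By \eqref{duhV}, $v\le-\log\omega+1+\Lambda^2/2$. The essential supremum of $v$ is $-\log\lambda$, so $\omega\le\lambda e^{1+\Lambda^2/2}$. Next, \eqref{energy} gives $N_\eps(\partial f)^2\le\omega^2+2\omega(\Lambda N_\eps(\partial f)+\lambda)$. As $N_\eps(\partial f)<\infty$ for $\eps>0$, we obtain \eqref{lin1}.

Now take a cut-off $\zeta$ equal to $1$ near $Y$ and to $0$ outside $Y'$. Then
$$L(\zeta f)+D\,\partial(\zeta f)=\zeta G+D\zeta'f-\zeta'\partial f-\tfrac12\zeta''f,$$
and \eqref{lin2} follows from \eqref{lin1} and \eqref{rules}.
\end{proof}

\section{A density estimate without smallness}

Call a flow \emph{regular} if its drift is bounded and its initial density is bounded and uniformly continuous. It is classical, and follows from \eqref{duh}, that $t\mapsto p_t$ is then continuous for the uniform norm. We set $u(t)=\|p_t\|_\infty$.

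\begin{proposition}\label{apriori}
Let $\nu$ be a positive measure on $[0,T]\times\R$ with mass at most $m$. There is $C=C(T,\beta,\nu)$ such that every regular flow with $|B|\le\beta+\nu\star p$ satisfies \eqref{bound}.
\end{proposition}

We first treat the interaction at zero delay. For $h\ge0$ and an interval $I=[t_1,t_2]$, set
$$k(h,I)=\sup_{t\in I}\int_{t_1}^t\frac{h(s)}{\sqrt{t-s}}\,ds .$$

\begin{lemma}\label{blow}
Let $\nu_0$ be a positive measure on $\R$ with mass at most $m$. There is $n\ge1$ with the following property. Let $R\ge n$ and $I=[t-n/R^2,t]\subset[0,T]$. If a regular flow satisfies
$$u\le2R\ \text{ on }I,\qquad|B_s|\le\nu_0*p_s+h(s)\ \text{ for a.e. }s\in I,\qquad k(h,I)\le1/n,$$
then $u(t)<R$.
\end{lemma}

\begin{proof}
Suppose that the property fails for each integer $n$, with some $R_n\ge n$. Translate, and rescale space by $R_n$ and time by $R_n^2$. This leaves $k$ unchanged. We obtain flows $p^n$ on $[-n,0]$ with $p^n\le2$ and $p^n(0,0)\ge\frac12$. Their fluxes can be written $J^n+\tilde J^n$, where
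$$|J^n(s,x)|\le p^n(s,x)\int p^n(s,x-R_ny)\,\nu_0(dy)\le4m,\qquad|\tilde J^n|\le2h^n,\qquad k(h^n,[-n,0])\le\tfrac1n .$$

\emph{Step 1: the limiting species.} Let $\Gamma$ be the countable additive group generated by the atoms of $\nu_0$. For $z\in\Gamma$ put $p^{n,z}(s,x)=p^n(s,x+R_nz)$, and define $J^{n,z}$ in the same way. In the second identity of \eqref{duh}, $\tilde J^n$ contributes at most $2/n$. The other terms are locally equicontinuous. Along a subsequence, for every $z$, $p^{n,z}$ thus converges locally uniformly on $(-\infty,0]\times\R$ to some $u^z$, and $J^{n,z}$ converges weak-$*$ to some $J^z$. The function $u^z$ satisfies the second identity of \eqref{duh} with flux $J^z$.

Let $U=\sum_zu^z$. Since $R_n|z-z'|\to\infty$ for $z\ne z'$, we have $\int U_s\le1$ for all $s$. Let $\nu_c$ be the atomless part of $\nu_0$. For a bounded interval $Y$,
$$\int_Y\int p^{n,z}(s,x-R_ny)\,\nu_c(dy)\,dx\le\sup_{x}\nu_c([x,x+|Y|/R_n])\longrightarrow0 .$$
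Therefore $|J^z|\le u^z\sum_y\nu_0(\{y\})u^{z-y}\le m\,u^z\min(2,U)$, and $J=\sum_zJ^z$ satisfies
$$|J|\le2mU,\qquad|J|\le mU^2 .$$
We may sum the Duhamel identities in $L^1(\R)$. It follows that $U$ has a constant mass $M$, which is positive because $u^0(0,0)\ge\frac12$. Moreover $U/M$ is a flow with drift $J/U$ on each interval $[-\ell,0]$.

\emph{Step 2: a Liouville argument.} Let $F_s(x)=\int_{-\infty}^xU_s$. Then $F\in\V$ on each $[-\ell,0]$, and $|LF|\le m(\partial F)^2$. Hence $Le^{\pm2mF}\le0$, so that $e^{\pm2mF_0}\le g_\ell*e^{\pm2mF_{-\ell}}$. With $c=2me^{-2mM}$, we deduce that for all $x,x',\ell$,
$$c\,g_\ell*(M-F_{-\ell})(x)\le e^{2mM}-e^{2mF_0(x)},\qquad c\,g_\ell*F_{-\ell}(x')\le1-e^{-2mF_0(x')} .$$
Fix $x$ and $-x'$ so large that both right-hand sides are at most $cM/4$. Then, for every $\ell$,
$$\frac M2\le g_\ell*F_{-\ell}(x)-g_\ell*F_{-\ell}(x')\le\frac{M|x-x'|}{\sqrt{2\pi\ell}} .$$
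This is false for large $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Let $\nu_0$ be the restriction of $\nu$ to $\{0\}\times\R$, and let $\kappa$ be the time marginal of its restriction to $(0,T]\times\R$. Then
$$|B_s|\le\nu_0*p_s+h(s),\qquad h(s)=\beta+\int u(s-\sigma)\,\kappa(d\sigma).$$
Let $n$ be given by Lemma~\ref{blow}. Let $M(t)$ be the supremum of $\sqrt s\,u(s)$ over $s\le t$ and over all the flows in the statement. We show that $\{t>0:M(t)<\infty\}$ is nonempty, closed and open in $(0,T]$. We repeatedly use $\int_\sigma^t(t-s)^{-1/2}(s-\sigma)^{-1/2}ds=\pi$.

\emph{Step 1: small times.} Let $M_0=\sqrt{2n}$. Choose $\delta$ such that $M_0/\sqrt\delta\ge n$ and $2\beta\sqrt\delta+\pi M_0\kappa((0,\delta])\le1/n$. Suppose that $\sqrt t\,u(t)$ reaches $M_0$ for the first time at $t\le\delta$. For $R=M_0/\sqrt t$, the interval of Lemma~\ref{blow} is $I=[t/2,t]$. We have $u\le2R$ on $I$ and $k(h,I)\le1/n$. The lemma gives $u(t)<R$, a contradiction. Thus $M(\delta)\le M_0$.

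\emph{Step 2: closedness.} Suppose that $M(t)<\infty$ for all $t<t^*$. Choose $\delta_0<t^*/4$ with $2\sqrt n\,\kappa((0,\delta_0])\le1/(2n)$, and set
$$h_1(s)=\beta+M(t^*-\delta_0)\int(s-\sigma)_+^{-1/2}\kappa(d\sigma).$$
We claim that $k(h_1,[t^*-\delta_1,t^*])\to0$ as $\delta_1\to0$. Indeed, the delays $\sigma\ge t^*$ do not contribute. The delays in $[t^*-\delta_2,t^*)$ contribute at most a constant times $\kappa([t^*-\delta_2,t^*))$, which is small with $\delta_2$. For fixed $\delta_2$, the remaining part of $h_1$ is bounded near $t^*$. So we may fix $\delta_1<t^*/4$ with $k(h_1,[t^*-\delta_1,t^*])\le1/(2n)$.

Choose $R\ge n$ with $n/R^2\le\delta_1/2$ and $R>2M(t^*-\delta_1/2)/\sqrt{t^*}$. Then $u<R$ on $[t^*/4,t^*-\delta_1/2]$. Suppose that $u$ next reaches $R$ at a time $t\le t^*$. The interval $I=[t-n/R^2,t]$ lies in $[t^*-\delta_1,t^*]$, and $h\le h_1+R\kappa((0,\delta_0])$ on $I$. Hence $k(h,I)\le1/n$, which contradicts Lemma~\ref{blow}. Thus $M(t^*)<\infty$.

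\emph{Step 3: openness.} Suppose that $t^*<T$ and $M_1=M(t^*)<\infty$. Put $u^*=M_1/\sqrt{t^*}$. Choose successively $\lambda\in(0,1)$, $R$ and $\delta$ such that
$$2mM_1\sqrt{\tfrac\lambda{1-\lambda}}\le\tfrac14,\qquad R=4u^*\Big(1+\frac{1+2mM_1}{\sqrt\lambda}\Big),\qquad2(\beta+mR)\sqrt\delta+\pi M_1\kappa((t^*,t^*+\delta])\le\tfrac14 .$$
Suppose that, after $t^*$, $u$ first reaches $R$ at $t=t^*+\theta$ with $\theta\le\delta$. For almost every $\tau\in[t^*,t]$,
$$\|B_\tau\|_\infty\le\beta+mR+M_1\int(\tau-\sigma)_+^{-1/2}\kappa(d\sigma).$$
Let $s=t-\lambda\theta$. Separating the delays $\sigma\le t^*$ from the others, we get $k(\|B_\cdot\|_\infty,[s,t])\le\frac12$. We also get $\int_{t^*}^s\|B_\tau\|_\infty d\tau\le\Delta:=(1+2mM_1)\sqrt\theta$.

Let $X$ be the diffusion associated with the flow. Then $X_s$ lies within distance $\Delta$ of $X_{t^*}+W_s-W_{t^*}$, whose density is at most $u^*$. Consequently
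$$\|g_{t-s}*p_s\|_\infty\le u^*\int\sup_{|z|\le\Delta}g_{t-s}(y-z)\,dy\le u^*\Big(1+\frac\Delta{\sqrt{\lambda\theta}}\Big)=\frac R4 .$$
Now \eqref{duh} gives $R=u(t)\le R/4+R/2$, which is absurd. Thus $M(t^*+\delta)<\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}(i): A global existence result}

\begin{proposition}\label{exist}
There is a flow with initial law $\mu$ and drift $B=b+K\star p$ which satisfies \eqref{bound}, with $C=C(T,\beta,|K|)$.
\end{proposition}

\begin{proof}
Let $\pi_n$ be the projection of $\R$ onto $[-n,n]$. Given a curve of probability densities $q\in C([0,T];L^1)$, let $p$ be the flow with drift $\pi_n(b+K\star q)$ and initial density $g_{1/n}*\mu$. It is regular, and bounded by a constant $C_n$ independent of $q$. For the norm $\|q\|_{(\lambda)}=\sup_te^{-\lambda t}\|q_t\|_1$, \eqref{duh} yields
$$\|p-\bar p\|_{(\lambda)}\le\sqrt{\pi/\lambda}\,\big(n\|p-\bar p\|_{(\lambda)}+mC_n\|q-\bar q\|_{(\lambda)}\big).$$
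For large $\lambda$, the map $q\mapsto p$ is a contraction. Let $p^n$ be its fixed point and $B^n=\pi_n(b+K\star p^n)$.

Proposition~\ref{apriori} with $\nu=|K|$ gives \eqref{bound} uniformly in $n$ and $\mu$. Hence
$$\|B^n_t\|_\infty\le h(t):=\beta+C\int(t-\sigma)_+^{-1/2}|K|(d\sigma,dy),\qquad h\in L^1(0,T).$$
In particular, the laws $p^n_t$ are tight uniformly in $n$ and $t$, and $B^np^n$ is bounded in $L^1(Q_T)$. Since $\partial g\in L^1(Q_T)$, \eqref{duh} and the Kolmogorov--Riesz theorem show that $(p^n)$ is relatively compact in $L^1(Q_T)$.

Along a subsequence, $p^n\to p$ in $L^1(Q_T)$, $p^n_t\to p_t$ in $L^1(\R)$ for almost every $t$, and $B^n\to B=b+K\star p$ almost everywhere. By dominated convergence, $B^np^n\to Bp$ in $L^1(Q_T)$. Thus $p$ solves the Fokker--Planck equation with initial datum $\mu$. Its narrowly continuous version satisfies \eqref{bound} for every $t>0$.
\end{proof}

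The next proposition completes the proof of Theorem~\ref{main}(i).

\begin{proposition}\label{strong}
Let $p$ be a flow with drift $B=b+K\star p$ which satisfies \eqref{bound}. Then \eqref{SDE} has a strong solution with marginals $p$. Pathwise uniqueness and uniqueness in law hold among the solutions with these marginals.
\end{proposition}

\begin{proof}
The superposition principle gives a weak solution with marginals $p$. Let $X,X'$ be two such solutions with the same $X_0$ and $W$. We use the classical argument based on their maximum \cite[Ch.~IX, \S3]{RY}.

Since $X-X'$ is absolutely continuous, both $X\vee X'$ and $X\wedge X'$ solve $dY_t=B(t,Y_t)dt+dW_t$. Their densities are at most $2p$, so their marginals are flows with drift $B$. The difference $f$ of their distribution functions belongs to $\V$ and satisfies $Lf+B\,\partial f=0$ and $f_0=0$. As $N(B)<\infty$, \eqref{lin1} gives $f=0$. Ordered random variables with the same law are equal, so $X=X'$.

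By the restricted Yamada--Watanabe theorem \cite{Gr}, weak existence and pathwise uniqueness among the solutions with given marginals imply strong existence and uniqueness in law in that class.
\end{proof}

\section{Proof of Theorem \ref{main}(ii): Uniqueness for the non-linear Fokker--Planck equation}

For $\eta,r>0$, let $S_\eta$ be the finite set of atoms of $\mu$ with mass at least $\eta$. Let $A_{\eta,r}$ be its open $r$-neighbourhood, which is empty if $S_\eta$ is. In order to restart the equation at positive times, we allow in this section any $b\in(L^2+L^\infty)(Q_T)$ with $N(b)<\infty$ for $\delta=T$.

\subsection{Regularity of an arbitrary solution}

The following result does not use Hypothesis (A).

\begin{proposition}\label{reg}
Let $p$ be a flow with initial law $\mu$ and drift $B=b+K\star p$. Then $N(p)<\infty$ for small $\delta$. Moreover, there is $C$ such that, for all $\eta,r>0$,
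\begin{equation}\label{light}
\limsup_{\delta\to0}N(\1_{A_{\eta,r}^c}\,p)\le C\eta .
\end{equation}
\end{proposition}

\begin{proof}
Write $S=S_\eta$ and $A=A_{\eta,r}$. We work with $\eps>0$, so that all the quantities $N_\eps$ are finite by Lemma~\ref{L2}. The constants in $O(\cdot)$ and the smallness conditions on $\delta$ may depend on $\eta$ and $r$, but not on $\eps$.

\emph{Step 1: away from the large atoms.} By tightness, there is $r'>0$ such that $\mu([x-r',x+r'])\le2\eta$ for all $x\notin A_{\eta,r/2}$. For small $\delta$, narrow continuity gives
$$F_0(x-r')-\eta\le F_t(x)\le F_0(x+r')+\eta,\qquad t\le\delta,\ x\in\R .$$
Let $\Psi$ be the convolution of $F_0$ with a mollifier supported in $[-r',r']$. Let $\zeta$ be a cut-off equal to $1$ outside $A$ and to $0$ on $A_{\eta,r/2}$. Then $Z=\zeta(F-\Psi)$ satisfies
$$|Z|\le3\eta,\qquad\partial Z=\zeta p+O(1),\qquad LZ=-\zeta Bp-\zeta'p+O(1).$$
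By \eqref{energy} and \eqref{rules}, $N_\eps(\zeta p)^2\le18\eta^2+12\eta N_\eps(B)N_\eps(\zeta p)+O(\sqrt\delta)$. For small $\delta$ it follows that
\begin{equation}\label{r1}
N_\eps(\1_{A^c}p)\le12\eta\,\big(1+N(b)+mN_\eps(p)\big).
\end{equation}

\emph{Step 2: near the large atoms.} Assume that $S\ne\emptyset$ and that its points are more than $6r$ apart. Set
$$V(t,\xi)=\sum_{z\in S}\big(F_t(z+\xi)-F_0(z-)\big),\qquad U=\partial V=\sum_{z\in S}p_t(z+\xi).$$
For small $\delta$, narrow continuity gives $|V|\le2$ when $|\xi|\le2r$. Let $\nu_z$ be the measure $|K|$ deprived of its atoms at the points $(0,z-z')$, $z'\in S$. Put $R(t,\xi)=\sum_{z\in S}(|b|+\nu_z\star p)(t,z+\xi)$. Then $|B(t,z+\xi)|\le mU+R$ for $z\in S$, whence
$$|LV|\le2mU^2+\frac{R^2}{4m},\qquad Le^{6mV}\le6m\,e^{6mV}\Big(\frac{R^2}{4m}-mU^2\Big).$$
Let $\zeta$ now be a cut-off equal to $1$ on $[-r,r]$ and supported in $(-2r,2r)$. Write \eqref{duhV} for the nonnegative function $\zeta e^{6mV}$ and convolve with $g_\eps$. The terms containing derivatives of $\zeta$ contribute $O(\sqrt\delta)$. For small $\delta$ we obtain
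\begin{equation}\label{r2}
N_\eps(\1_{|\xi|<r}U)\le C_m\big(1+N_\eps(\1_{|\xi|<2r}R)\big),
\end{equation}
where $C_m$ depends on $m$ only. Splitting $p=\1_Ap+\1_{A^c}p$ gives
\begin{equation}\label{r3}
N_\eps(\1_{|\xi|<2r}R)\le\#S\,\big(N(b)+\theta N_\eps(p)+mN_\eps(\1_{A^c}p)\big),
\end{equation}
where $\theta=\max_{z\in S}\nu_z\big([0,\delta]\times(z-S+(-3r,3r))\big)$. As $\nu_z(\{0\}\times(z-S))=0$, we have $\theta\to0$ when $r,\delta\to0$.

Any point is within distance $r$ of at most one component of $A$, and $g_t(y)\le1/r$ for $|y|\ge r$. Therefore
\begin{equation}\label{r4}
N_\eps(\1_Ap)^2\le N_\eps(\1_{|\xi|<r}U)^2+r^{-1}\|p\|_{L^2(Q_\delta)}^2 .
\end{equation}

\emph{Step 3: conclusion.} Combining \eqref{r1}--\eqref{r4}, we find
$$N_\eps(p)\le O(1)+\big(12\eta m(1+C_mm\,\#S)+C_m\theta\,\#S\big)N_\eps(p).$$
Since the masses of the atoms are summable, $\eta\,\#S_\eta\to0$ as $\eta\to0$. We can thus choose $\eta$, then $r$, then $\delta$, so that the coefficient of $N_\eps(p)$ is at most $\frac12$. Letting $\eps\to0$ gives $N(p)<\infty$. Then \eqref{light} follows from \eqref{r1}.
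\end{proof}

\subsection{Local uniqueness}

\begin{proposition}\label{loc}
Assume either that $\mu$ has no atom, or that $b$ is bounded and (A) holds. Let $p,\bar p$ be flows with initial law $\mu$ and drifts $b+K\star p$ and $b+K\star\bar p$. Then $p=\bar p$ on some interval $[0,\delta]$.
\end{proposition}

\begin{proof}
A bar denotes a quantity built from $\bar p$, and $\Delta\varphi=\varphi-\bar\varphi$. Set $f=\Delta F$, $w=\Delta p$ and $E=\nn f$. By Proposition~\ref{reg}, $N(p)$, $N(\bar p)$ and $E$ are bounded for small $\delta$. Suppose that $E>0$ for every $\delta>0$.

Let $a=K(\{(0,0)\})$ and $K'=K-a\delta_{(0,0)}$. Then $f_0=0$ and
\begin{equation}\label{diff}
Lf+D\,\partial f=-\bar p\,(K'\star w),\qquad D=b+a(p+\bar p)+K'\star p .
\end{equation}

\emph{Step 1: away from the large atoms.} Apply \eqref{lin2} to \eqref{diff} with $Y=A_{\eta,r}^c$ and $Y'=A_{\eta,r/2}^c$. The source is controlled by $mN(\1_{Y'}\bar p)E$. By \eqref{light},
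\begin{equation}\label{u1}
\limsup_{\delta\to0}\ \nn f_{A_{\eta,r}^c}/E\le C\eta,
\end{equation}
where $C$ does not depend on $\eta$ or $r$. If $\mu$ has no atom, this reads $1\le C\eta$ for all $\eta$, a contradiction.

From now on $b$ is bounded and (A) holds. We denote by $o(1)$ any nonnegative quantity such that $\lim_{r\to0}\limsup_{\delta\to0}o(1)=0$. It suffices to prove that, for each atom $z$,
\begin{equation}\label{goal}
\nn f_{(z-r,z+r)}=o(1)E .
\end{equation}
Indeed, adding \eqref{u1} and the estimates \eqref{goal} for $z\in S_\eta$ again gives $1\le C\eta$.

\emph{Step 2: the remainder at an atom.} Let $K_z$ be the measure $K$ deprived of its atoms at the points $(0,z-z')$, where $z'$ ranges over all the atoms of $\mu$. For any $\varphi$ and $\eta$,
$$N(\1_{(z-r,z+r)}K_z\star\varphi)\le|K_z|\big([0,\delta]\times(z-S_\eta+(-2r,2r))\big)N(\varphi)+mN(\1_{A_{\eta,r}^c}\varphi).$$
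The first coefficient is $o(1)$. Using \eqref{light} and \eqref{u1}, and letting $\eta\to0$, we obtain
\begin{equation}\label{u2}
N(\1_{(z-r,z+r)}K_z\star p)=o(1),\qquad N(\1_{(z-r,z+r)}K_z\star w)=o(1)E .
\end{equation}
If $z$ is linked to no atom, then $K_z=K'$. In this case \eqref{goal} follows from \eqref{diff}, \eqref{lin2} and \eqref{u2}.

\emph{Step 3: a linked pair.} Let $z_1,z_2$ be linked. By (A), neither is linked to a third atom. For $i=1,2$, put
$$F^i(t,\xi)=F_t(z_i+\xi),\qquad p^i=\partial F^i,\qquad R^i(t,\xi)=(b+K_{z_i}\star p)(t,z_i+\xi).$$
The index $r$ on $N$ or on $\nn\cdot$ now means restriction to $|\xi|<r$. By \eqref{u2}, $N_r(R^i)=o(1)$ and $N_r(\Delta R^i)=o(1)E$. Set
$$c_1=K(\{(0,z_2-z_1)\}),\qquad c_2=K(\{(0,z_1-z_2)\}),\qquad D^0=c_1p^1+c_2p^2 .$$
The drift at $z_i+\xi$ equals $D^0+(a-c_i)p^i+R^i$. Let $\Theta_i$ be the solution of
$$\Theta_i''=-2(a-c_i)\Theta_i',\qquad\Theta_i(F_0(z_i-))=0,\qquad\Theta_i(F_0(z_i))=1 .$$
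Then $\Theta_i'>0$, and $V^i=\Theta_i(F^i)$ satisfies
$$LV^i=-(D^0+R^i)\,\partial V^i,\qquad\nn{V^i}\le C,\qquad\nn{\Delta V^i}\le CE .$$
The two equations have the same leading drift $D^0$, and the two initial jumps are equal. Thus $H=V^1-V^2$ satisfies
$$LH+D^0\partial H=-R^1\partial V^1+R^2\partial V^2,\qquad\lim_{\xi\to0}H_0(\xi)=0 .$$
By \eqref{lin2}, $\nn H_r=o(1)$, and in the same way $\nn{\bar H}_r=o(1)$. Next, $\Delta H$ vanishes at time $0$ and
$$L\Delta H+D^0\partial\Delta H=-\Delta D^0\,\partial\bar H-\sum_{i=1}^2(-1)^{i+1}\big(R^i\partial\Delta V^i+\Delta R^i\,\partial\bar V^i\big).$$
Since $N(\Delta D^0)\le CE$, another application of \eqref{lin2} gives $\nn{\Delta H}_r=o(1)E$.

It remains to remove the leading drift from the equation for $V^1$. Choose $\Psi_i\in C_c^\infty(\R)$ equal to $c_i\Theta_i^{-1}$ on $\Theta_i([0,1])$, so that $D^0=\partial(\Psi_1(V^1)+\Psi_2(V^2))$. Let $\Xi$ be a primitive of $e^{-2(\Psi_1+\Psi_2)}$, and let $Z=\Xi(V^1)$. The chain rule gives
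$$LZ+D^1\partial Z=0,\qquad D^1=R^1+\partial\big(\Psi_2(V^2)-\Psi_2(V^1)\big).$$
We can write $\Psi_2(V^2)-\Psi_2(V^1)=HP$, where $P$ is a smooth function of $(V^1,V^2)$. Hence $N(D^1)\le C$ and
$$N_r(\Delta D^1)\le N_r(\Delta R^1)+\nn{\Delta H}_r\nn P+\nn{\bar H}_r\nn{\Delta P}=o(1)E .$$
Finally, $\Delta Z$ vanishes at time $0$ and $L\Delta Z+D^1\partial\Delta Z=-\Delta D^1\,\partial\bar Z$. By \eqref{lin2}, $\nn{\Delta Z}_r=o(1)E$. As $F^1$ is a smooth function of $Z$, this proves \eqref{goal} at $z_1$. The case of $z_2$ is symmetric.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Assume (A), and let $b$ be bounded. Let $\bar p$ be the flow of Proposition~\ref{exist}, and let $p$ be any flow with initial law $\mu$ and drift $b+K\star p$. Let $[0,t_1]$ be the largest interval on which they coincide. By Proposition~\ref{loc}, $t_1>0$.

Suppose that $t_1<T$. The shifted flows $p_{t_1+\cdot}$ and $\bar p_{t_1+\cdot}$ start from the same atomless law. They solve the same equation, with $b$ replaced by
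$$\tilde b(t,x)=\big(b+K\star(\bar p\,\1_{(0,t_1]})\big)(t_1+t,x).$$
By \eqref{bound} and \eqref{rules}, $\tilde b\in L^2+L^\infty$ and $N(\tilde b)<\infty$. Proposition~\ref{loc} then contradicts the definition of $t_1$. Hence $p=\bar p$.

All weak solutions of \eqref{SDE} therefore have the marginals $\bar p$, and Proposition~\ref{strong} concludes the proof. \qed

\section{Proof of Theorem \ref{nonuniq}: Non-uniqueness with three atoms}

\paragraph{Self-similar profiles.} Consider the system $v_j'=v_j(v_{j-1}-v_{j+1})$, with $j\in\mathbb Z/3\mathbb Z$. It preserves $v_0+v_1+v_2$ and $v_0v_1v_2$. In the open simplex $\{v_j>0,\ \sum v_j=1\}$, the only equilibrium is the centre, and the other level sets of the product are closed curves. Fix a nonconstant periodic solution in this simplex, and define $a$ by letting $2a$ be its minimal period.

For $\theta\in[0,1)$ put $\phi_j(s)=v_j(2a(s+\theta))$. Then $\phi_j'=2a\phi_j(\phi_{j-1}-\phi_{j+1})$. Integrating $\phi_j'/\phi_j$ over a period shows that the three averages $\int_0^1\phi_j$ are equal, hence equal to $\frac13$. Let $G_t$ be the distribution function of $g_t$, and set $u^j=g\,\phi_j(G)$. Since $LG=0$, the chain rule applied to $\int_0^G\phi_j$ gives
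$$Lu^j=-\partial\big(a(u^{j-1}-u^{j+1})u^j\big).$$
Moreover $u^j_t\to\frac13\delta_0$ narrowly as $t\to0$.

Define $q^\theta_t(x)=\sum_{j=0}^2u^j_t(x-j)$, and write $q=q^\theta$. By the choice of $K$, the terms of $K\star q$ centred at $j\in\{0,1,2\}$ add up to $a(u^{j-1}_t-u^{j+1}_t)(x-j)$. Therefore
$$Lq=-\partial\big(q\,(K\star q)-e\big),$$
where $e$ is a finite sum of terms bounded by $Cg_t(x-i)g_t(x-i')$ with distinct integers $i,i'$. In particular, $\|e_t\|_1+\|e_t\|_\infty\le Ct^{-1}e^{-1/(4t)}$ for $t\le1$.

\paragraph{Exact solutions.} We look for $p=q+w$ on $[0,T_0]$, with $T_0\le1$ and
$$w_t=-\int_0^t\partial g_{t-s}*\big(q\,(K\star w)+w\,(K\star q)+w\,(K\star w)+e\big)_s\,ds .$$
We work in the unit ball of the norm $\sup_{t\le T_0}t^{-n}(\|w_t\|_1+\|w_t\|_\infty)$. Since $K$ has no memory and $q_t\le t^{-1/2}$, the right-hand side is Lipschitz in $w$ with constant at most $C\int_0^1(1-s)^{-1/2}s^{n-1/2}ds$. Fix $n$ so that this is at most $\frac12$. Then fix $T_0$ so that the term containing $e$ has norm at most $\frac12$. The contraction principle gives $w$.

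The function $p$ solves $Lp=-\partial(p\,(K\star p))$, has integral one and tends to $\mu$ as $t\to0$. It satisfies $\|p_t\|_\infty\le C/\sqrt t$. On $[s,T_0]$ with $s>0$, it solves a linear Fokker--Planck equation with bounded drift, so the mass of its negative part cannot increase. Thus $\|p_t^-\|_1\le\|p_s^-\|_1\le s^n$, and letting $s\to0$ gives $p\ge0$. Hence $p$ is a flow.

If $T>T_0$, we extend $p$ by solving the equation from time $T_0/2$. By Sections 5 and 6, the extension exists, agrees with $p$ up to $T_0$ and satisfies a bound \eqref{bound}. Proposition~\ref{strong} then provides a strong solution with these marginals.

Finally, for $\theta\ne\theta'$,
$$\lim_{t\to0}\|q^\theta_t-q^{\theta'}_t\|_1=\sum_j\int_0^1\big|v_j(2a(s+\theta))-v_j(2a(s+\theta'))\big|\,ds>0,$$
whereas $\|w_t\|_1\to0$. Different values of $\theta$ therefore give different marginals. \qed

\section{Application to the Keller--Segel model}

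We prove Corollary~\ref{corKS}. Differentiating the formula for $c$ gives $\chi\,\partial c=b+K\star\rho$, with
$$b_t=\chi e^{-\lambda t}g_t*c_0',\qquad K(ds,dy)=\chi e^{-\lambda s}\,\partial g_s(y)\,ds\,dy .$$
The function $b$ is bounded. The measure $K$ has no atom and its total variation is at most $2|\chi|\sqrt T$, so (A) holds for every $\rho_0$. The curves in the statement are exactly the flows with initial law $\rho_0$ and drift $b+K\star\rho$. Existence and \eqref{bound} follow from Proposition~\ref{exist}, and uniqueness from Section~6.3. \qed

\end{document}
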